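\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofof}[1]{\begin{proof}[Proof (of #1)]}{\end{proof}}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\step}[2]{\langle #1,#2\rangle}
\newcommand{\Connectivity}{\textsc{Connectivity}}
\newcommand{\Bipartiteness}{\textsc{Bipartiteness}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\first}{first}

\title{Dynamic connectivity in constant parallel time\\ without concurrent writes}
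\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\epsilon>0$, connectivity and bipartiteness of an undirected graph
can be maintained deterministically with constant worst-case time and
$\bigO(n^\epsilon)$ work per change on a CREW PRAM. The same holds on an EREW
PRAM if every processor receives the arguments of the change. Queries take
constant time on a single processor. The constant-time algorithms of Schmidt
and Schwentick (2023) use concurrent reads and writes and about $n^{1/2}$ work,
and the EREW algorithm of Kopelowitz et al.\ (2018) takes logarithmic time. If
only one processor of an EREW PRAM receives the arguments, we obtain the same
work with deterministic time $\bigO(\log\log\log n)$, or with constant time and
a small error probability.
\end{abstract}

\section{Introduction}

A dynamic algorithm for connectivity answers queries about the connected
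components of a graph while edges are inserted and deleted. Sequentially, the
worst-case time per change is $n^{o(1)}$ for deterministic algorithms
\cite{CGL20} and polylogarithmic for randomised ones \cite{KKM13,MP25,MPY26}.
With many processors, the time can even be constant. This is the subject of
\emph{Dynamic Complexity} \cite{PI97}, whose first-order update formulas
correspond to constant-time programs for a PRAM with concurrent reads and
concurrent writes (CRCW).

Schmidt and Schwentick \cite{SS23} asked how much work such a program needs.
Their main theorem maintains connectivity in constant time with work
$n^{1/2}\polylog n$ on the arbitrary CRCW PRAM and $\bigO(n^{1/2+\epsilon})$ on
the common CRCW PRAM. Their algorithm builds on that of Kopelowitz, Porat and
Rosenmutter \cite{KPR18}, which uses only exclusive reads and writes (EREW) but
takes time $\bigO(\log n)$.

Concurrent writes look indispensable for constant time. When an edge of a
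spanning forest is deleted, these algorithms test many candidates for a
replacement and have to learn whether one of the tests succeeded. With
exclusive writes, the disjunction of $k$ bits requires time $\Omega(\log k)$,
even if concurrent reads are allowed (CREW) \cite{CDR86}. The general
simulation of a CRCW PRAM with $n^\epsilon$ processors likewise costs a factor
of order $\log n$.

This paper shows that concurrent writes are not needed, and at the same time
lowers the work to $\bigO(n^\epsilon)$. The only information that many
processors need simultaneously is the pair of nodes named by the current
operation. The table gives the worst-case bounds per change. All algorithms
except the last are deterministic.

\begin{center}
\begin{tabular}{llll}
\hline
 & Model & Time & Work\\
\hline
\cite{KPR18} & EREW & $\bigO(\log n)$ & $\bigO(n^{1/2}\log n)$\\
\cite{SS23} & arbitrary CRCW & $\bigO(1)$ & $n^{1/2}\polylog n$\\
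\cite{SS23} & common CRCW & $\bigO(1)$ & $\bigO(n^{1/2+\epsilon})$\\
\hline
Theorem~\ref{thm:main} & CREW & $\bigO(1)$ & $\bigO(n^\epsilon)$\\
Theorem~\ref{thm:main} & EREW, arguments to all processors & $\bigO(1)$ & $\bigO(n^\epsilon)$\\
Theorem~\ref{thm:single} & EREW, arguments to one processor & $\bigO(\log\log\log n)$ & $\bigO(n^\epsilon)$\\
Theorem~\ref{thm:single} & the same, Monte Carlo & $\bigO(1)$ & $\bigO(n^\epsilon)$\\
\hline
\end{tabular}
\end{center}

Our algorithms answer queries with constant work. Subject to this, the work per
change cannot be lowered to $n^{o(1)}$: with cells of $\bigO(\log n)$ bits, the
numbers $t_u$ and $t_q$ of cell probes per change and per connectivity query
satisfy $t_q\log(2+t_u/t_q)=\Omega(\log n)$ \cite{PD06}. One case remains open.
We do not achieve constant time \emph{deterministically} on an EREW PRAM in
which only one processor sees the arguments.

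The algorithm does not search for a replacement edge. In the background, it
maintains a basis of the cycle space in which every edge occurs only
polylogarithmically often. This basis lags behind the graph by
$(\log\log n)^{\bigO(1)}$ changes. The effect of the missing changes is
determined by the order of a few positions in an Euler tour and by the entries
of the Gram matrix of the basis for the recently changed edges. All of this
fits into one word and can be evaluated by a table lookup.

The remaining difficulty is to collect the matrix entries for a new edge in one
word, in constant time. Since the basis is sparse, there are only $n^{o(1)}$
ways in which a new edge can be situated relative to the recent ones. We assign
one processor to each of them. It can check in constant time whether its case
has occurred, and exactly one processor succeeds.

\paragraph*{Structure of the paper.}
Section~\ref{sec:prelim} fixes the model. Connectivity is treated in
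Section~\ref{sec:conn} and bipartiteness in Section~\ref{sec:bip}. Two static
constructions are carried out in the appendices.

\paragraph*{Related work.}
Hesse \cite{Hesse03} maintains undirected reachability with quantifier-free
updates of auxiliary functions. This gives constant time without write
conflicts, with polynomial work.

Several of our ingredients have predecessors. Triangular cycle bases with
polylogarithmic congestion are due to Freedman and Hastings \cite{FH21}. Testing
cuts against the cycle space goes back to Pritchard and Thurimella \cite{PT11}
and was applied to edge failures by Dory and Parter \cite{DP21}; our randomised
variant uses their sampling. Long, Pettie and Saranurak \cite{LPS26} replace the
sampling by a sparse cycle basis, for static graphs. Meierhans and Probst
Gutenberg \cite{MP25} set aside edges that are embedded with low congestion and
bring them back when their path is hit by a deletion. Our update of the basis
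follows that idea. Our static construction looks for short cycles between
blocks of endpoints, as in \cite{PY19} and in work on short cycle
decompositions \cite{CGP18,LSY19}, and finds them by matching digits one at a
time in the manner of \cite{BKW03}. Spreading a recomputation over later
changes is standard; see \cite{NSW17} for a version with several levels and
\cite{DMS19} for its use in Dynamic Complexity.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and undirected, with node set $[1,n]=\{1,\dots,n\}$. A
\emph{pair} is a potential edge $e=(u,v)$, always written with $u<v$. We
identify a forest with its edge set. A spanning forest has the same components
as its graph. Hidden constants, including the exponents in $\polylog$, may
depend on $\epsilon$. We assume that $\epsilon\le1$ and that $n$ is
sufficiently large.

\paragraph*{Dynamic algorithmic problems.}
We use the problems of \cite{SS23}. \Connectivity{} starts from $n$ isolated
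nodes. Its change operations are \texttt{InsertEdge}, \texttt{DeleteEdge},
\texttt{ActivateNode} and \texttt{DeactivateNode}, where inactive nodes are
always isolated. The query \texttt{Connected} asks whether two nodes lie in the
same component, and \texttt{\#Components} asks for the number of components on
the active nodes. \Bipartiteness{} has the query \texttt{Bipartite} instead.

One processor can keep the inactive nodes on a stack and subtract their number
from the number of all components. From now on we therefore ignore activation,
and a \emph{change} is the insertion or deletion of a pair. Changes without
effect, such as the deletion of an absent edge, are allowed and called
\emph{void}. As in \cite{SS23}, initialisation is not charged. Ours takes
polynomial time and space and depends only on $n$ and $\epsilon$.

\paragraph*{Parallel Random Access Machines (PRAMs).}
Cells have $\Theta(\log n)$ bits. Arithmetic, comparisons, shifts and bitwise
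operations take constant time. Our algorithms have a fixed set of processors,
all of which are started for every change and keep their state between
operations. The work of a change is the number of processors times the running
time. A query starts only one processor.

On an EREW PRAM it matters how the change is handed over. With \emph{broadcast
input}, every processor finds it in its registers. With \emph{single input},
only one processor does. In both cases no memory cell is ever accessed by two
processors in the same step. On a CREW PRAM the two conventions are equivalent.

A step of a CRCW PRAM with $P$ processors can be simulated on an EREW PRAM with
$P$ processors in time $\bigO(\log P)$, by sorting the requested addresses
\cite{Cole88,JaJa92}. This bound does not depend on the size of the memory. We
say that a deterministic computation is \emph{fast with $P$ processors} if it
takes time $(\log P)^{\bigO(1)}$ on $P$ processors. By the simulation, the kind
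of PRAM is irrelevant here. On an EREW PRAM with $p$ processors such a
computation takes time $(1+P/p)(\log P)^{\bigO(1)}$.

For inputs of size $N$, the following can be computed fast with $\bigO(N)$
processors: sorting, prefix sums, list ranking, connected components and
spanning forests \cite{JaJa92}; an Euler circuit in each component of a
directed multigraph whose in-degrees equal its out-degrees \cite{AV84}; and a
maximal independent set \cite{GS89}.

\paragraph*{Searching.}
The \emph{rank} of a number in a set is the number of smaller elements. One
processor can maintain a set of $\bigO((\log n)^{1/4})$ words in linear space
such that insertions, membership tests and rank queries take deterministic
worst-case constant time \cite{PT14}. For larger sets we need a static version.
An \emph{index} for a sorted array is a read-only structure with which one
processor can find the rank of any number in constant time. The following lemma
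uses known techniques and is proved in Appendix~\ref{app:index}.

\begin{lemma}\label{lem:index}
Let $\eta>0$ be a constant. An index for $N\le n^{\bigO(1)}$ numbers of
$\bigO(\log n)$ bits can be built fast with $\bigO(Nn^\eta)$ processors. If
$N\le\polylog n$, it can be built fast with $\polylog n$ processors, using
tables that depend only on $n$.
\end{lemma}

\section{Connectivity}\label{sec:conn}

This section proves the following two theorems.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$, there is a deterministic algorithm for \Connectivity{}
with constant time and $\bigO(n^\epsilon)$ work per change, and constant time
and constant work per query, all in the worst case. It runs on an EREW PRAM
with broadcast input, and hence on a CREW PRAM.
\end{theorem}

\begin{theorem}\label{thm:single}
For every $\epsilon>0$, \Connectivity{} can be maintained on an EREW PRAM with
single input, with $\bigO(n^\epsilon)$ work per change and constant work per
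query,
\begin{enumerate}[(a)]
\item deterministically in worst-case time $\bigO(\log\log\log n)$ per change;
\item in worst-case constant time per change by a randomised algorithm. For
every fixed sequence of operations, each query is answered incorrectly with
probability at most $2^{-\log n/(\log\log n)^{\bigO(1)}}$.
\end{enumerate}
\end{theorem}

The proof consists of three propositions. To state them, we describe how a
static graph $G=(V,E)$ with a spanning forest $F$ is represented.

The \emph{arcs} of $F$ are $u\to v$ and $v\to u$ for each edge $(u,v)\in F$, and
a loop $v\to v$ for each node $v$. A \emph{tour} of a tree is a closed walk that
uses each of its arcs once. A \emph{layout} of $F$ is a concatenation of tours,
one for each tree. It gives each arc $a$ a position $\pos(a)\in[1,3n]$. For a
node $v$, let $\pos(v)$ be the position of its loop and $\first(v)$ the first
position of its tour. A tour can pass between the two sides of an edge only
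along the two arcs of that edge. This gives the first of the following
observations, and the second follows by removing edges one at a time.
\begin{enumerate}[(T1)]
\item The arcs strictly between the two arcs of an edge $e\in F$ are exactly
the arcs of one of the two trees created by removing $e$.
\item For every set $T$ of pairs, the arcs of each tree of $F\setminus T$,
taken in the order of the layout, form a tour of that tree.
\end{enumerate}

A \emph{circulation} of $G$ assigns an integer $z(e)$ to each pair $e=(u,v)$,
read as a flow from $u$ to $v$. It must vanish outside $E$ and conserve flow at
every node. A \emph{triangular basis} consists of a circulation $z_g$ for each
$g\in E\setminus F$ such that, for some linear order $\prec$ on $E\setminus F$,
\[
 z_g(g)=1\qquad\text{and}\qquad z_g(h)=0\quad\text{for all }h\prec g.
\]
Its \emph{Gram matrix} is defined, for all pairs $e$ and $f$, by
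\[
 M(e,f)=\sum_{g\in E\setminus F}z_g(e)\,z_g(f).
\]

The next definition asks that each row of $M$ be a sum of a few step functions
with few steps. It has two parameters, a constant $q$ and a number
$\mu=\polylog n$.

\begin{definition}\label{def:snapshot}
A \emph{snapshot} of $G$ is a read-only data structure that fixes a spanning
forest, a layout and a triangular basis, and has the following properties.
\begin{enumerate}[(S1)]
\item One processor can find in constant time the number of trees, whether a
given arc belongs to the layout and at which position, and the first position,
last position and starting node of the tour of a given node.
\item For each pair $e$ and each $r\in[1,q]$ there are an integer $\pi_r(e)$, a
partition of $\Z$ into possibly empty intervals $J_r(e,1),\dots,J_r(e,\mu)$, and
integers $v_r(e,1),\dots,v_r(e,\mu)$ of absolute value at most $\mu$, such that
for all pairs $e,f$
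\[
 M(e,f)=\sum_{r=1}^q v_r(e,j_r),\qquad
 \text{where $j_r$ is defined by }\pi_r(f)\in J_r(e,j_r).
\]
One processor can find each of $\pi_r(e)$, $J_r(e,j)$, $v_r(e,j)$ and $M(e,f)$
in constant time.
\end{enumerate}
\end{definition}

Let $G_t$ be the graph after $t$ changes. The first proposition provides
snapshots that are only slightly out of date.

\begin{proposition}\label{prop:engine}
For every $\epsilon>0$ there are a number $s=(\log\log n)^{\bigO(1)}$ and a
deterministic algorithm for an EREW PRAM with single input that uses
$\bigO(n^\epsilon)$ processors and constant time per change, and achieves the
following. For each multiple $t\ge0$ of $s$, a snapshot of $G_t$ is available
from the end of change $t+s$ until the start of change $t+3s+1$.
\end{proposition}

A \emph{window} consists of a snapshot of a graph $G$ and a sequence of at most
$3s$ further changes, which are \emph{fed} to it one at a time. If these
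changes concern the pairs $e_1,e_2,\dots$, then the \emph{$j$-th row} of the
window is the sequence $M(e_1,e_j),\dots,M(e_j,e_j)$. By (S2), each entry has
$\bigO(\log\log n)$ bits, so a row is stored in one word.

\begin{proposition}\label{prop:summary}
Suppose that one processor is given the $j$-th row together with the $j$-th
change of a window. Then it can process each change in constant time. At any
point it can answer \textup{\texttt{Connected}} and
\textup{\texttt{\#Components}} in constant time for the graph that results from
$G$ and the changes fed so far.
\end{proposition}

\begin{proposition}\label{prop:rows}
On an EREW PRAM, $n^{o(1)}$ processors can deliver each row of a window in
constant time, provided that each of them is given the changes and has its own
copy of the snapshot.
\end{proposition}

Proposition~\ref{prop:engine} is proved in the next two subsections. The other
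two propositions and the theorems are proved in Section~\ref{sec:recent}.

\subsection{Maintaining a snapshot under batches of changes}

For integers $a,b$ let $\step ab\colon\Z\to\Z$ be the function
$p\mapsto[a\le p]-[b\le p]$, where a bracket is $1$ if its condition holds and
$0$ otherwise. If $a\le b$, it is the indicator function of
$\{p: a\le p<b\}$. In a layout, a fundamental cycle corresponds to such a
function. These functions can overlap heavily. The following lemma, proved in
Appendix~\ref{app:intervals}, removes the overlap by a triangular change of
basis.

\begin{lemma}\label{lem:intervals}
Let $\eta>0$ be a constant. Let $X$ be a set of size at most $N$, where
$N\ge2$, with integers $a_h,b_h$ for each $h\in X$. One can compute, fast with
$\bigO(N^{1+\eta})$ processors, a linear order $\prec$ on $X$ and the non-zero
entries of a matrix $\lambda\in\{-1,0,1\}^{X\times X}$ such that, for a bound
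$c_0=\polylog N$,
\begin{enumerate}[(i)]
\item $\lambda_{gg}=1$, and $\lambda_{gh}=0$ whenever $h\prec g$;
\item every row and every column of $\lambda$ has at most $c_0$ non-zero entries;
\item at every integer, at most $c_0$ of the functions
$\sum_{h}\lambda_{gh}\step{a_h}{b_h}$, $g\in X$, are non-zero.
\end{enumerate}
\end{lemma}

Fix $\eta=\epsilon/3$. Let $c=4c_0$, where $c_0$ is the bound of the lemma for
the constant $\eta/5$ and all $N\le n^4$. Thus $c=\polylog n$.

A layout of $F$ gives each pair $e=(u,v)$ two \emph{coordinates}:
\[
 (\alpha(e),\beta(e))=
 \begin{cases}
 (\pos(u\to v),\ \pos(v\to u))&\text{if }e\in F,\\
 (3n+un+v,\ 0)&\text{otherwise.}
 \end{cases}
\]
With respect to this layout, a function $\zeta\colon\Z\to\Z$ \emph{represents}
the function $e\mapsto\zeta(\alpha(e))-\zeta(\beta(e))$ on pairs. For
$h=(u,v)\in E\setminus F$ put
\begin{equation}\label{eq:fund}
 \varphi_h=\step{\pos(v)}{\pos(u)}+\step{\alpha(h)}{\alpha(h)+1}.
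\end{equation}
The part of the tour between the loops of $u$ and $v$ is a walk between these
nodes. Hence the first summand represents a unit flow from $v$ to $u$ in $F$.
The second represents one unit on $h$. So $\varphi_h$ represents a circulation
that is $1$ on $h$ and $0$ on all other pairs outside $F$.

A \emph{bundle} is a family $\calY$ of functions $\Z\to\Z$ with finite support,
together with a layout through which they are interpreted. Each function is
labelled by a different pair, its \emph{owner}. We require that each function
has at most $c$ jumps and values of absolute value at most $c$, and that at
every integer at most $c$ of the functions are non-zero. Put
\[
 K_\calY(p,p')=\sum_{\zeta\in\calY}\zeta(p)\,\zeta(p').
\]
For fixed $p$, this function of $p'$ has at most $c^2$ jumps and absolute value
at most $c^3$.

The jumps of all functions of $\calY$ divide $\Z$ into at most $c|\calY|+1$
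\emph{segments}. We store the sorted list of segments. For each segment, with
$p$ any of its points, we store the functions that are non-zero at $p$ with
their values, and the array of intervals on which $K_\calY(p,\cdot)$ is
constant with their values. We build indexes for the segments, for the owners,
and for the combinations of a segment and the left end of one of its intervals.
There are at most $c$ incidences between functions and any one segment. All
these data therefore have size $\bigO(1+c^3|\calY|)$, and they are obtained from
the lists of jumps by sorting, prefix sums and Lemma~\ref{lem:index}.

Our snapshots are built in \emph{layers}. The snapshot with no layers describes
the edgeless graph, with $\pos(v)=v$. Layer $i$ contains
\begin{itemize}
\item a layout $\Lambda_i$, stored as its difference from $\Lambda_{i-1}$, in
such a way that it supports (S1);
\item a bundle $\calZ_i$ of new functions, interpreted through $\Lambda_i$;
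\item for each $j<i$, a bundle $\calZ_{j,i}\subseteq\calZ_j$ of functions that
are \emph{discarded} in layer $i$. It is interpreted through $\Lambda_j$.
\end{itemize}
No function is discarded twice. A function that has not been discarded is
\emph{live}. A \emph{$d$-layer snapshot} of $G$ consists of $d$ such layers,
where $\Lambda_d$ is a layout of a spanning forest $F$ of $G$ and the live
functions represent a triangular basis for $G$ and $F$. The owner of the
function for $z_g$ is $g$.

For constant $d$ this is a snapshot in the sense of
Definition~\ref{def:snapshot}. Indeed, a bundle $\calY$ with coordinates
$\alpha,\beta$ contributes
\[
 K_\calY(\alpha(e),\alpha(f))-K_\calY(\alpha(e),\beta(f))
 -K_\calY(\beta(e),\alpha(f))+K_\calY(\beta(e),\beta(f))
\]
to $M(e,f)$, with a positive sign if it is some $\calZ_i$ and a negative sign
if it is some $\calZ_{j,i}$. Each of these $2d(d+1)$ terms has the form
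required in (S2), with $\mu=c^3+1$, and the indexes give access to it in
constant time. Zero terms can be added so that all snapshots in use have the
same $q$.

\begin{lemma}\label{lem:batch}
Let $d$ be a constant. Given a $d$-layer snapshot of $G$ and a sequence of
$k\le n^3$ changes that turns $G$ into $G'$, one can compute a further layer
that yields a $(d+1)$-layer snapshot of $G'$. The old layers are only read. The
computation is fast with $\bigO(kn^\eta)$ processors. If $k\le\polylog n$, it is
fast with $\polylog n$ processors.
\end{lemma}

\begin{proof}
Let $T$ be the set of pairs that occur in the changes, and let $I\subseteq T$
contain those whose last change is an insertion. The edge set of $G'$ is
$(E\setminus T)\cup I$.

\emph{Step 1: discarding circulations.} We discard every live $z_g$ that is
non-zero on a pair of $T$. For each $e\in T$ and each $j\le d$, the candidates
from $\calZ_j$ are listed with the segments that contain the two coordinates of
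$e$ in $\Lambda_j$. The indexes of owners tell which of them are live. At most
$2cdk$ functions are discarded.

Let $A$ consist of $I$ and the owners outside $T$ of the discarded functions.
Let $Y$ be the set of owners of the functions that stay live. Since $z_g(g)=1$,
the set $Y$ is disjoint from $T$. The edge set of $G'$ is thus the disjoint
union of $F\setminus T$, $A$ and $Y$. For $g\in Y$, the circulation $z_g$
vanishes on $T$ and is therefore a circulation of $G'$.

We claim that $(F\setminus T)\cup A$ has the same components as $G'$. Let
$g\in Y$. An edge in the support of a circulation lies on a cycle within that
support. Every other edge of such a cycle for $z_g$ and $g$ lies in
$F\setminus T$, or in $A$, or is an edge of $Y$ that comes after $g$. By
downward induction along the order, the ends of $g$ are connected in
$(F\setminus T)\cup A$. This proves the claim.

\emph{Step 2: the new layout.} Let $U$ be the set of ends of pairs in
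$T\cup A$. A tour is \emph{affected} if it visits $U$. The loops at nodes of $U$
and the arcs of edges in $F\cap T$ are \emph{special}. We cut $\Lambda_d$ at both
ends of every affected tour and on both sides of every special arc, and we drop
the arcs of $F\cap T$. This leaves $\bigO(ck)$ \emph{pieces}, each an interval of
positions.

A piece of an affected tour is a walk in $F\setminus T$. We know the nodes at
which it starts and ends, because each is an end of a special arc or the
starting node of the tour. Let $Q$ be the directed multigraph that has one arc
for each such piece, from its start to its end. By (T2), the pieces that belong
to one tree of $F\setminus T$ form a closed walk in $Q$. So in-degrees equal
out-degrees in $Q$, and the components of $Q$ correspond to the trees of
$F\setminus T$ that come from affected tours. Every node of $U$ occurs in $Q$,
since its loop is a piece.

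We contract the components of $Q$ and compute a spanning forest
$A_0\subseteq A$ of the multigraph that $A$ forms on them. By the claim,
$F'=(F\setminus T)\cup A_0$ is a spanning forest of $G'$. We add both arcs of
each edge of $A_0$ to $Q$ and compute an Euler circuit in each component. With
the pieces substituted for the arcs of $Q$, these circuits are tours of trees of
$F'$. Together with the unaffected tours they form $\Lambda_{d+1}$. Prefix sums
over the lengths of the pieces give the new positions.

We store the new number of trees and two indexed tables. The first lists the
arcs of the pairs in $T\cup A_0$, each with its new position or a mark that it
is absent. The second lists the pieces by their old positions. It gives the
amount by which each piece has moved and, for pieces of affected tours, the
first position, last position and starting node of the new tour. An unaffected
tour lies within one piece and moves with it. Each request of (S1) for
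$\Lambda_{d+1}$ thus takes constantly many requests for $\Lambda_d$ and
constantly many lookups.

\emph{Step 3: new circulations.} Let $X=A\setminus A_0$. We apply
Lemma~\ref{lem:intervals} to $X$, with $(a_h,b_h)=(\pos(v),\pos(u))$ for
$h=(u,v)$ and positions taken in $\Lambda_{d+1}$. For $g\in X$ let
$\zeta_g=\sum_{h\in X}\lambda_{gh}\varphi_h$, with $\varphi_h$ as in
\eqref{eq:fund}. By (ii), $\zeta_g$ has at most $4c_0$ jumps and absolute value
at most $c_0$. At a point up to $3n$, at most $c_0$ of these functions are
non-zero by (iii). At larger points the same holds by the bound on columns in
(ii). So they form a bundle $\calZ_{d+1}$.

The function $\zeta_g$ represents a circulation $z_g$ of $G'$ that equals
$\lambda_{gh}$ on $h\in X$ and vanishes on $Y$. The edges of $G'$ outside $F'$
are those of $Y\cup X$. We order them by taking first $Y$ in its old order and
then $X$ in the order of the lemma. The live circulations are then a triangular
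basis. Finally we build the data for $\calZ_{d+1}$ and for the bundles of
discarded functions.

All three steps handle $k\polylog n$ items, using constant-time requests to the
old layers, the routines of Section~\ref{sec:prelim}, and
Lemma~\ref{lem:intervals} with the constant $\eta/5$ and $N=k\polylog n\le n^4$.
We use Lemma~\ref{lem:index} with the constant $\eta/2$. Then $\bigO(kn^\eta)$
processors suffice. If $k\le\polylog n$, we use the second part of
Lemma~\ref{lem:index} instead, and $\polylog n$ processors suffice.
\end{proof}

\subsection{From batches to a constant time per change}

We run Lemma~\ref{lem:batch} in the background on constantly many levels. Each
level refreshes the snapshots of the level above it. The second bound of the
lemma is what makes the delay on the lowest level so small.

\begin{proofof}{Proposition~\ref{prop:engine}}
We choose powers of two $s=s_0<s_1<\dots<s_L$. The numbers
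$s_0=(\log\log n)^{\bigO(1)}$ and $s_1=\polylog n$ are fixed below. For $i\ge1$
we choose $n^\eta\le s_{i+1}/s_i<2n^\eta$, and $L$ is the first index with
$s_L\ge n^2$. Then $L\le2+2/\eta$, whatever $s_1$ is.

The processor that receives the changes appends them to a log. For every
positive multiple $t$ of $s_i$, level $i$ computes a snapshot $\calS_i(t)$ of
$G_t$ during the changes $t+1,\dots,t+s_i$. For $t\le0$, let $\calS_i(t)$ be the
snapshot of the edgeless graph, and regard change $t$ as void.
\begin{itemize}
\item Level $L$ computes the edge list of $G_t$ from that of $G_{t-s_L}$ and the
log, by sorting. It then applies Lemma~\ref{lem:batch} to the snapshot of the
edgeless graph and the insertions of these edges.
\item Level $i<L$ takes the largest multiple $t'$ of $s_{i+1}$ with
$t'+s_{i+1}\le t$. The snapshot $\calS_{i+1}(t')$ is complete at the end of
change $t$. The level applies Lemma~\ref{lem:batch} to it and the changes
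$t'+1,\dots,t$, of which there are fewer than $2s_{i+1}\le n^3$.
\end{itemize}
Every snapshot has at most $L+1$ layers.

Each level has $\lceil n^{3\eta}\rceil=\lceil n^\epsilon\rceil$ processors of
its own and executes one EREW step per change. The levels take turns, so no two
of them access the memory at the same time. A change thus takes constant time.

We check that the levels finish in time. For $i\ge1$, the computation is fast
with $\bigO(s_in^{2\eta})$ processors. On the processors of the level it takes
$\bigO((1+s_in^{-\eta})\log^a n)$ steps, where the constant $a$ depends only on
$\epsilon$. If we choose $s_1\ge\log^{a+1}n$, this is at most $s_i$. Level $0$
handles fewer than $2s_1=\polylog n$ changes at a time. Its computation is fast
with $\polylog n$ processors and so takes $(\log\log n)^{\bigO(1)}$ steps. We
let $s_0$ be the next power of two above this bound.

It remains to bound the memory. If $\calS_j(t'')$ is built, directly or
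indirectly, on $\calS_i(t)$, then $t''\le t+2(s_1+\dots+s_i)\le t+4s_i$. So
$\calS_i(t)$ is no longer needed once change $t+7s_i+1$ starts, and level $i$
can use eight memory regions in rotation. The log and all counters are kept
modulo $8s_L$. Every computation initialises the arrays it uses, so old contents
do no harm. The algorithm can therefore run for any number of changes.
\end{proofof}

\subsection{Handling the most recent changes}\label{sec:recent}

\begin{proofof}{Proposition~\ref{prop:summary}}
Suppose that changes to $e_1,\dots,e_j$ have been fed, and let $G'$ be the
resulting graph. The \emph{keys} of $e_i=(u,v)$ are the six numbers
\[
 \pos(u),\quad\pos(v),\quad\first(u),\quad\first(v),\quad\alpha(e_i),\quad\beta(e_i),
\]
taken in the layout of the snapshot. The \emph{summary} records, for each $i$,
whether change $i$ is an insertion, whether $e_i\in F$, and the ranks of its
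keys in the set of all keys. It also contains the first $j$ rows. Its length is
$\bigO(s^2\log\log n)=o(\log n)$ bits. The \emph{type} of a node $x$ gives the
ranks of $\pos(x)$ and $\first(x)$ in the set of keys, and says whether these
numbers are keys themselves.

We claim that the summary determines the difference between the numbers of
components of $G'$ and $G$. We also claim that the summary, the types of $x$ and
$y$, and the truth value of $\first(x)=\first(y)$ determine whether $x$ and $y$
are connected in $G'$.

Let $T=\{e_1,\dots,e_j\}$, and call the ends of these pairs \emph{terminals}.
The ranks show which terminals are equal, and hence which pairs are equal. A
tree of $F$ without a terminal is a component of both $G$ and $G'$. The type of
$x$ shows whether $x$ lies in such a tree, and in that case $x$ is connected to
$y$ exactly if $\first(x)=\first(y)$. The summary gives the number of the other
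trees of $F$.

Removing $T$ splits these other trees into subtrees, which we call
\emph{parts}. Every part contains a terminal. By (T1), two nodes lie in the same
tree of $F\setminus T$ if and only if they have the same value of $\first$ and,
for each $e\in F\cap T$, both or neither of their positions lie between
$\alpha(e)$ and $\beta(e)$. So the summary determines how the terminals are
distributed among the parts, and with the type of $x$ it determines the part of
$x$.

Let $C$ be a union of parts, let $\chi$ be its indicator function, and put
$\tau(e)=\chi(v)-\chi(u)$ for every pair $e=(u,v)$. Flow conservation gives
$\sum_e z_g(e)\tau(e)=0$, where the sum is over all pairs. The function $\tau$
vanishes on $F\setminus T$, and $z_g$ vanishes outside $E$. Hence
\begin{equation}\label{eq:cut}
 \sum_{e\in T}z_g(e)\tau(e)=-\sum_{h\in E\setminus(F\cup T)}z_g(h)\tau(h)
 \qquad\text{for all }g\in E\setminus F.
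\end{equation}
The matrix $(z_g(h))_{g,h\in E\setminus F}$ is triangular with ones on the
diagonal, so its columns are linearly independent. The right-hand sides of
\eqref{eq:cut} therefore all vanish if and only if $\tau$ vanishes on
$E\setminus(F\cup T)$, that is, if and only if no edge of $E\setminus T$ leaves
$C$. The sum of the squares of the left-hand sides is
\begin{equation}\label{eq:form}
 \sum_{e,f\in T}\tau(e)\,\tau(f)\,M(e,f),
\end{equation}
and it can be computed from the summary. The components of $(V,E\setminus T)$
that contain a terminal are thus the minimal non-empty unions of parts for which
\eqref{eq:form} is zero. We obtain $G'$ by adding those pairs of $T$ whose last
change is an insertion. They join known terminals, and both claims follow.

The processor keeps the at most $18s$ keys in the structure of \cite{PT14}. When
a change is fed, it obtains the six keys by (S1). For one after the other, it
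finds the rank, tests membership and inserts the key if it is new. The new
summary is a function of these results, the old summary, the new row and two
bits. To answer a query, the processor computes the types or reads the number of
trees of $F$, and applies the function given by the claims. All these functions
have arguments of $o(\log n)$ bits and do not depend on $G$. They are tabulated
during initialisation.
\end{proofof}

The entries of a row can be computed independently, but collecting them in one
word along a binary tree takes time of order $\log s$. We avoid this by
assembling all possible rows ahead of time, one entry per change.

\begin{proofof}{Proposition~\ref{prop:rows}}
We use one processor for each function $\gamma\colon[1,3s]\times[1,q]\to[1,\mu]$.
Their number is $\mu^{3sq}=2^{(\log\log n)^{\bigO(1)}}=n^{o(1)}$. During
initialisation, processor $\gamma$ stores $\gamma$ and the least $j_\gamma\ge0$
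such that $\gamma(i,r)=1$ for all $i>j_\gamma$ and all $r$.

The processor keeps intervals $H_1,\dots,H_q$ and a word $w$. At the start of
the window, all $H_r$ equal $\Z$ and $w$ is the empty sequence. When the change
to $e_j$ is fed, it does the following.
\begin{enumerate}[(1)]
\item For each $r$, it replaces $H_r$ by $H_r\cap J_r(e_j,\gamma(j,r))$.
\item It appends the entry $\sum_{r}v_r(e_j,\gamma(j,r))$ to $w$.
\item If $j_\gamma\le j$ and $\pi_r(e_j)\in H_r$ for all $r$, it writes $w$ to
the output cell.
\end{enumerate}
This takes constant time. Apart from the output cell, the processor touches only
its own data.

After step (1), we have $H_r=\bigcap_{i\le j}J_r(e_i,\gamma(i,r))$. The test in
step (3) therefore succeeds if and only if, for all $r$,
\[
 \pi_r(e_j)\in J_r(e_i,\gamma(i,r))\ \text{ for all }i\le j
 \qquad\text{and}\qquad\gamma(i,r)=1\ \text{ for all }i>j.
\]
For fixed $i$ and $r$, the intervals $J_r(e_i,\cdot)$ partition $\Z$. So these
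conditions prescribe every value of $\gamma$, and exactly one processor writes.
By (S2), the $i$-th entry of its word is $M(e_i,e_j)$, for every $i\le j$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:main}}
We give each processor of Proposition~\ref{prop:rows} a private instance of the
algorithm of Proposition~\ref{prop:engine}, for $\epsilon/2$, with separate
processors and separate memory. The processor receives each change as broadcast
input, records it, and passes it to its instance. The instances are
deterministic, so they all compute the same snapshots without communicating. One
of these processors also acts as the processor of Proposition~\ref{prop:summary}
and reads the output cell.

For each multiple $t\ge0$ of $s$ there is a window on the snapshot of $G_t$.
\begin{itemize}
\item During change $t+s+j$, for $j\in[1,s]$, it is fed the changes $t+2j-1$ and
$t+2j$. These have already arrived.
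\item During each of the changes $t+2s+1,\dots,t+3s$, it is fed the current
change. It is then up to date and answers the queries that precede the next
change.
\end{itemize}
Initialisation runs $3s$ void changes, so there is always a window that is up to
date. Three memory areas are used for the windows in rotation. Each is idle for
$s$ changes between two uses, which is enough to clear its $\bigO(s)$ cells.

A change consists of one round of all instances, followed by at most three
feeding steps, one after the other. It takes constant time, and every access is
exclusive. The number of processors is $n^{o(1)}\cdot\bigO(n^{\epsilon/2})$,
which is $\bigO(n^\epsilon)$. A query is answered by one processor in constant
time.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:single}}
We use a single instance of Proposition~\ref{prop:engine} and the same windows.
Only Proposition~\ref{prop:rows} needed broadcast input, so only this part has
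to be replaced.

(a) We compute a row with $3s$ processors. Processor $i$ evaluates $M(e_i,e_j)$,
which takes constantly many CREW steps by (S2). Simulating these steps on an
EREW PRAM, and adding up the suitably shifted results, takes time
$\bigO(\log s)=\bigO(\log\log\log n)$.

(b) We dispense with rows. Let $b=\lfloor(\log n)/(3s)\rfloor$. Each function
$\zeta$ receives an independent uniform vector $\xi_\zeta\in\mathbb F_2^b$ when
it is created, and keeps it when it is discarded. In every bundle, each segment
additionally stores $\sum_\zeta\zeta(p)\xi_\zeta$ over $\mathbb F_2$, where $p$
is any of its points. Adding the values at the two coordinates of $e$, over all
bundles, cancels the discarded functions. In constant time it yields the
\emph{label}
\[
 \ell(e)=\sum_{g\in E\setminus F}z_g(e)\,\xi_g\in\mathbb F_2^b,
\]
where $\xi_g$ is the vector of the live function for $z_g$. In the summary we
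replace the rows by $\ell(e_1),\dots,\ell(e_j)$. It now has at most
$(1+o(1))\log n$ bits, so the tables have polynomial size. We replace the test
whether \eqref{eq:form} is zero by the test whether
$\sum_{e\in T}\tau(e)\ell(e)=0$ over $\mathbb F_2$.

If no edge of $E\setminus T$ leaves $C$, this test succeeds by \eqref{eq:cut}.
Otherwise $\tau(h)=\pm1$ for some $h\in E\setminus(F\cup T)$. The triangular
matrix is also invertible modulo $2$, so the left-hand side of \eqref{eq:cut} is
odd for some $g$. The circulations do not depend on the random vectors. Hence
the tested sum is uniform, and it is zero with probability $2^{-b}$. There are
at most $6s$ parts. With probability at least $1-2^{6s-b}$, all tests, and
therefore the answer to the query, are correct. Since
$s=(\log\log n)^{\bigO(1)}$, this is the claimed bound.
\end{proofof}

\section{Bipartiteness}\label{sec:bip}

Since our bounds hold for graphs of any density, they carry over to
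\Bipartiteness{} through the standard double cover.

\begin{theorem}
Theorems~\ref{thm:main} and~\ref{thm:single} also hold for \Bipartiteness.
\end{theorem}

\begin{proof}
Let $\widehat G$ have two nodes $v_0,v_1$ for each node $v$ of $G$, and the two
edges $u_0v_1$ and $u_1v_0$ for each edge $(u,v)$. The nodes $v_0$ and $v_1$ are
connected in $\widehat G$ exactly if $v$ lies on a closed walk of odd length in
$G$. So a bipartite component of $G$ gives rise to two components of
$\widehat G$, and every other component to one. It follows that $G$ is bipartite
if and only if $\widehat G$ has twice as many components as $G$. We maintain
\Connectivity{} for both graphs. A change of $G$ causes two changes of
$\widehat G$, and a query compares the two numbers of components.
\end{proof}

\section{Conclusion}

Connectivity and bipartiteness can be maintained in constant parallel time with
$\bigO(n^\epsilon)$ work and without concurrent writes. Concurrent reads are
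used only to distribute the arguments of a change. The main open question is
whether a deterministic algorithm can do without these as well, that is, whether
the time $\bigO(\log\log\log n)$ in Theorem~\ref{thm:single}(a) can be made
constant. Also, unlike the algorithms of \cite{KPR18,SS23}, ours hold a spanning
forest only of a slightly outdated graph. We have not shown how to report a
replacement edge within the same bounds.

\appendix

\section{Appendix on removing the overlap of intervals}\label{app:intervals}

A \emph{trail} is a walk that repeats no edge. In a multigraph, a loop adds two
to the degree of its vertex, and loops and pairs of parallel edges count as
cycles.

\begin{proofof}{Lemma~\ref{lem:intervals}}
Put
\[
 R=\lceil9/\eta\rceil,\qquad k=\lceil N^{1/R}\rceil,\qquad
 \ell=2\lceil\log_2N\rceil,\qquad\delta=8(2\ell)^R,\qquad\Delta=\delta^2.
\]
Let $\rho\ge1$ be minimal with $\delta^\rho\ge k$. Then $2\rho\le\ell$ and
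$\Delta^{2\rho}\le(k\delta)^4$. The algorithm works in rounds. Each round
defines some rows of $\lambda$ and removes their indices from $X$.

\emph{The graph of a round.} Suppose that $m\ge1$ elements remain. We sort their
$2m$ endpoints $a_h,b_h$, breaking ties in a fixed way, and divide them into
$\nu=\lceil2m/\Delta\rceil$ consecutive \emph{blocks} of at most $\Delta$
endpoints. The multigraph $H_0$ has the blocks as vertices. For each remaining
$h$, it has an edge $h$ between the blocks of $a_h$ and $b_h$. Its degrees are at
most $\Delta$.

\emph{Finding closed trails.} We find at least $m/(2\ell)^R$ edge-disjoint closed
trails in $H_0$, each with between $1$ and $\ell^R$ edges. If $\nu=1$, we take
the $m$ loops. Otherwise $\nu\le4m/\Delta\le k^R$, and we name the blocks by
distinct strings of $R$ digits from $[1,k]$.

We construct multigraphs $H_1,\dots,H_R$ on the same vertices. The two ends of
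each edge of $H_j$ will agree in their first $j$ digits. Given $H_{j-1}$, a
\emph{candidate} is a cycle with at most $2\rho$ edges, or a path with between
$1$ and $2\rho$ edges whose ends agree in digit $j$. We choose a maximal family
of edge-disjoint candidates. For each of them, $H_j$ has an edge between its two
ends; for a cycle this is a loop at one of its vertices. Degrees do not
increase, since each end of a new edge uses up an end of an old edge at the same
vertex. By induction, the edges of $H_j$ stand for edge-disjoint trails of $H_0$
with at most $\ell^j$ edges each. All edges of $H_R$ are loops and stand for
closed trails.

We claim that at most $\delta\nu$ edges of $H_{j-1}$ remain unused. Suppose
there are more. Deleting vertices of degree at most $\delta$ from the graph of
unused edges, one after the other, then leaves a non-empty graph of minimum
degree at least $\delta+1$. By maximality, it has no cycle with at most $2\rho$
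edges. Hence more than $\delta^\rho\ge k$ vertices lie within distance $\rho$ of
any of its vertices. Two of them agree in digit $j$. A shortest path between
these two is a candidate made of unused edges, contradicting maximality.

Let $m_j$ be the number of edges of $H_j$. We have
$\delta\nu\le4m/\delta=m/(2(2\ell)^R)$. If $m_{j-1}\ge m/(2\ell)^{j-1}$, the
claim gives
\[
 m_j\ge\frac{m_{j-1}-\delta\nu}{\ell}\ge\frac{m_{j-1}}{2\ell}.
\]
So $m_R\ge m/(2\ell)^R$, as required.

\emph{Defining rows.} In each closed trail we choose one edge $g$ and traverse
the trail so that $g$ leads from $a_g$ to $b_g$. We put $\lambda_{gh}=1$ if $h$
is traversed from $a_h$ to $b_h$, and $\lambda_{gh}=-1$ if it is traversed in
the other direction. Loops are traversed from $a_h$ to $b_h$. All other entries
of row $g$ are zero. Then we remove the chosen edges. After
$\bigO(\ell^{R+1})$ rounds no element remains.

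We order $X$ by the round of removal, and arbitrarily within a round. Property
(i) holds because the trails of a round are edge-disjoint and use only remaining
elements. A row has at most $\ell^R$ non-zero entries, and a column gains at
most one per round. This gives (ii).

For (iii), let the trail of $g$ traverse its edges from the endpoint $x_i$ to
the endpoint $y_i$, for $i=1,\dots,t$, and put $x_{t+1}=x_1$. Then $y_i$ and
$x_{i+1}$ lie in the same block, and
\[
 \sum_h\lambda_{gh}\step{a_h}{b_h}=\sum_{i=1}^t\step{x_i}{y_i}
 =\sum_{i=1}^t\step{x_{i+1}}{y_i}.
\]
This function can be non-zero at $p$ only if $\min B\le p<\max B$ for a block $B$
on the trail. In each round, at most one block satisfies this condition for a
given $p$, and at most $\Delta$ trails visit that block. So all three properties
hold with $c_0=\bigO(\Delta\ell^{R+1})=\polylog N$.

\emph{Resources.} Each edge of $H_{j-1}$ lies in
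$\bigO(\rho\Delta^{2\rho})\le k^4\polylog N$ candidates. We list the candidates
by extending walks edge by edge. By sorting, we then build the graph in which
two candidates are adjacent if they share an edge. It has size at most
$Nk^8\polylog N=\bigO(N^{1+\eta})$. A maximal independent set of this graph is a
maximal edge-disjoint family of candidates. We perform $R$ such computations in
each of $\polylog N$ rounds, so the whole algorithm is fast with
$\bigO(N^{1+\eta})$ processors.
\end{proofof}

\section{Appendix on building indexes}\label{app:index}

\begin{proofof}{Lemma~\ref{lem:index}}
We may assume that the numbers are distinct and non-negative. For the first
statement, we split them into constantly many digits of
$\lfloor\eta\log_2n\rfloor$ bits and form their trie. Each of its $\bigO(N)$
inner vertices has an array with one entry per digit. The entry points to the
corresponding child if there is one. Otherwise it holds the common rank of all
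numbers with the corresponding prefix. Each leaf holds its own rank. The
vertices are found by sorting the prefixes, and each entry by a binary search.
A query follows constantly many pointers.

For the second statement we use the compressed tries of \cite{AFK84}, evaluated
by tables as in \cite{FW94}. Let $B=\lfloor\sqrt{\log n}\rfloor$. A search tree
with $B$ keys per vertex on $\polylog n$ numbers has constant depth, and its
vertices can be built independently. It therefore suffices to treat at most $B$
numbers $y_1<y_2<\cdots$.

Let $d_i$ be the highest bit position in which $y_i$ and $y_{i+1}$ differ. The
sequence $(d_i)$ has $\bigO(B\log\log n)=o(\log n)$ bits and determines the
compressed binary trie of the $y_i$. We store this sequence in one word, and the
mask of the positions $d_i$ in another. Both are computed fast with $\polylog n$
processors.

Given a query $x$, we extract the bits of $x$ that the mask selects. This takes
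constantly many lookups in a table for pairs of blocks of
$\lfloor\frac12\log_2n\rfloor$ bits. These bits and $(d_i)$ determine the leaf
$y_j$ that a search for $x$ in the compressed trie reaches. No $y_i$ has a longer
common prefix with $x$ than $y_j$. If $x=y_j$, the rank is $j-1$. Otherwise let
$d$ be the highest position in which $x$ and $y_j$ differ, again found by tables.
The $y_i$ that agree with $y_j$ above position $d$ form a consecutive range,
which is determined by $j$, $d$ and $(d_i)$. All of them differ from $x$ in
position $d$. So $x$ lies directly before this range if $x<y_j$, and directly
after it otherwise. The leaf and the range are functions of $o(\log n)$ bits and
are looked up in tables that depend only on $n$.
\end{proofof}

\end{document}
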